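\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dint}{\,\mathrm{d}}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cover-Efron cones in high dimensions]{Cover-Efron Cones in High Dimensions:\\ A Short Proof of the Critical Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cover-Efron cone $C_{n,d}$ is generated by $n$ independent symmetric random vectors in $\RR^d$, under the condition that it differs from $\RR^d$. Godland, Kabluchko and Th\"ale proved that its expected number of $k$-faces is asymptotic to $\binom nk$ if $k$ is fixed and $n\sim2d$, and they found the relative error in the window $n=2d+c\sqrt d+o(\sqrt d)$. We give short proofs of both results. By Pascal's rule, the normalized expected face numbers are the tail probabilities of one explicit distribution. The first result then follows in three lines, and the second from a Riemann sum. The same formula yields the threshold for linearly growing $k$ and the phase transition for the expected statistical dimension.
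\end{abstract}

\maketitle

\section{Introduction}

A polyhedral cone in $\RR^d$ is the set of all non-negative linear combinations of finitely many vectors. Suppose that $n\ge d$ such generators are drawn independently from an even probability measure which gives mass zero to every linear hyperplane. The resulting cone is the \emph{Donoho-Tanner cone} $D_{n,d}$, see \cite{DT}. Conditioning on $D_{n,d}\ne\RR^d$ produces the \emph{Cover-Efron cone} $C_{n,d}$, see \cite{CE,HS16} and the monograph \cite{Sch}. For $k<d$, the number $f_k(C_{n,d})$ of its $k$-dimensional faces is almost surely at most $\binom nk$, and one asks how close it comes to this bound in high dimensions.

For fixed $k$ and $d/n\to\delta$, Hug and Schneider \cite{HS22} showed that $\bE f_k(C_{n,d})/\binom nk$ tends to $1$ if $\delta>1/2$ and to $(2\delta)^k$ if $\delta<1/2$. They left the case $\delta=1/2$ open. It was settled by Godland, Kabluchko and Th\"ale \cite[Theorems 4.1 and 4.2]{GKT}, who proved that
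\begin{equation}\label{eq:main1}
\frac{\bE f_k(C_{n,d})}{\binom nk}\to1\qquad\text{if }\frac dn\to\frac12,
\end{equation}
and, with $\Phi$ the standard normal distribution function, that
\begin{equation}\label{eq:main2}
\sqrt d\,\bigg(1-\frac{\bE f_k(C_{n,d})}{\binom nk}\bigg)\to\frac{k\,e^{-c^2/4}}{2\sqrt\pi\,\Phi(-c/\sqrt2)}\qquad\text{if }n=2d+c\sqrt d+o(\sqrt d).
\end{equation}
New proofs of these two statements are the main purpose of this paper.

The proof of \eqref{eq:main1} in \cite{GKT} distinguishes three cases, handled by the central limit theorem, the Cram\'er-Petrov theorem on moderate deviations and a subsequence argument. The proof of \eqref{eq:main2} rests on Esseen's expansion for lattice distributions. The simplest earlier proof of \eqref{eq:main1} known to us is due to Hug and Schneider \cite[Sections 3 and 4]{HS21}. They first prove that $\bE f_k(C_{n,d})/\binom nk$ decreases in $n$. They then invoke two theorems of \cite{HS22}, one based on the Berry-Esseen inequality and the other on upper and lower bounds for sums of binomial coefficients.

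We need none of these tools. Starting, as the earlier proofs do, from the exact formula of Cover and Efron, we take differences in $k$. For $n>d$ this gives
\begin{equation}\label{eq:idea}
1-\frac{\bE f_k(C_{n,d})}{\binom nk}=\frac{w_0+\dots+w_{k-1}}{w_0+\dots+w_{d-1}},\qquad w_j=\prod_{i=1}^j\frac{2(d-i)}{n-1-i}.
\end{equation}
If $n\sim2d$, then every $w_j$ tends to $1$. So the numerator tends to $k$ and the denominator to infinity, which is \eqref{eq:main1}. In the critical window the denominator is a Riemann sum, and evaluating it gives \eqref{eq:main2}.

The ingredients are classical. Formula \eqref{eq:idea} is an instance of the standard relation between binomial tails and negative binomial waiting times, see Remark \ref{rem:coin}. Estimating a tail through the ratios of consecutive terms is also an old device, see Bahadur \cite{Bah} and Klar \cite{Klar}, and it is applied to binomial sums in \cite{HS22}. The form of Pascal's rule that we use occurs in the monotonicity proof of \cite{HS21}. Our contribution is to iterate it, so that all face numbers are expressed through the same weights $w_j$ and no binomial probability has to be approximated.

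Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:cones} recalls the cones and proves \eqref{eq:idea}. In Section \ref{sec:faces} we prove \eqref{eq:main1} and \eqref{eq:main2} and then treat growing $k$. Section \ref{sec:stat} derives the limit theorems of \cite{GKT} for the expected statistical dimension. The other results of that paper, such as those on large deviations and on individual intrinsic volumes and quermassintegrals, are not considered here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Limits refer to $d\to\infty$, with $n=n(d)\ge d$, and $a\sim b$ means $a/b\to1$. Empty sums are $0$ and empty products are $1$. The symbol $\Bin(m,1/2)$ stands for the number of heads in $m$ tosses of a fair coin.

\subsection{Sums of binomial coefficients}
For integers $m\ge\ell\ge0$ put
$$
C(m,\ell):=2\sum_{r=0}^{\ell-1}\binom{m-1}{r}.
$$
Inserting Pascal's rule $\binom{m-1}{r}=\binom{m-2}{r}+\binom{m-2}{r-1}$ gives
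\begin{equation}\label{eq:pascal}
C(m,\ell)-2\,C(m-1,\ell-1)=2\binom{m-2}{\ell-1},\qquad m>\ell\ge1.
\end{equation}

\subsection{Intrinsic volumes and statistical dimension}
Let $C\subset\RR^d$ be a polyhedral cone. Its conic intrinsic volume $\upsilon_j(C)$ is the probability that the point of $C$ nearest to a standard Gaussian vector lies in the relative interior of a $j$-dimensional face. Its statistical dimension is $\Delta(C):=\sum_{j=0}^dj\,\upsilon_j(C)$, see \cite{ALMT}. These notions are needed only in Section \ref{sec:stat}.

\section{The Cover-Efron and Schl\"afli random cones}\label{sec:cones}

The dual of $C_{n,d}$ is called the \emph{Schl\"afli cone} and is denoted by $S_{n,d}$. We use two known exact formulas. The first is due to Cover and Efron \cite[(3.3)]{CE}, see also \cite[Corollary 4.1]{HS16}:
\begin{equation}\label{eq:CE}
q_k:=\frac{\bE f_k(C_{n,d})}{\binom nk}=\frac{2^k\,C(n-k,d-k)}{C(n,d)},\qquad 0\le k\le d-1.
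\end{equation}
The second is \cite[Corollary 4.3]{HS16} and enters only in Section \ref{sec:stat}:
\begin{equation}\label{eq:HS}
\bE\upsilon_j(S_{n,d})=\frac{1}{C(n,d)}\binom n{d-j},\qquad1\le j\le d.
\end{equation}

Note that $q_0=1$. We set $q_d:=0$, in agreement with the right-hand side of \eqref{eq:CE}. If $n=d$, then $q_k=1$ for all $k<d$. For $n>d$ define
$$
r_i:=\frac{2(d-i)}{n-1-i}\quad(1\le i<d),\qquad w_j:=r_1\cdots r_j\quad(0\le j<d),\qquad W:=\sum_{j=0}^{d-1}w_j,
$$
and let $w_j:=0$ for $j\ge d$.

\begin{lemma}\label{lem:key}
If $n>d$ and $0\le k\le d-1$, then $\;q_k=\dfrac1W\displaystyle\sum_{j\ge k}w_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:CE} and \eqref{eq:pascal},
$$
q_j-q_{j+1}=\frac{2^{j+1}}{C(n,d)}\binom{n-j-2}{d-j-1},\qquad0\le j\le d-1.
$$
Passing from $j-1$ to $j$ multiplies the right-hand side by $r_j$. Hence $q_j-q_{j+1}=(q_0-q_1)w_j$. Summation over $k\le j\le d-1$ gives $q_k=(q_0-q_1)\sum_{j\ge k}w_j$, and the case $k=0$ shows that $q_0-q_1=1/W$.
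\end{proof}

\begin{remark}\label{rem:coin}
Toss a fair coin, and let $T$ be the time of the $(n-d)$-th head. Then $w_j/W$ is the conditional probability of $T=n-1-j$ given $T\le n-1$. Thus $q_k$ is the probability that a player who collects $n-d$ heads within $n-1$ tosses does so with at least $k$ tosses to spare. This interpretation is not needed below.
\end{remark}

\section{Limit theorems for the expected face numbers}\label{sec:faces}

\subsection{Fixed face-dimension $k$}

We begin with the case left open in \cite{HS22}. The result is Theorem 4.1 of \cite{GKT}.

\begin{theorem}\label{thm:critical}
Fix $k\in\NN$ and assume that $d/n\to1/2$. Then
$$
\lim_{d\to\infty}\frac{\bE f_k(C_{n,d})}{\binom nk}=1.
$$
\end{theorem}

\begin{proof}
For each fixed $i$ we have $r_i\to1$, so $w_j\to1$ for each fixed $j$. Therefore $\liminf W\ge m$ for every $m\in\NN$, that is, $W\to\infty$. By Lemma \ref{lem:key},
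\begin{equation}\label{eq:kW}
1-q_k=\frac{w_0+\dots+w_{k-1}}{W}\sim\frac kW\to0.\qedhere
\end{equation}
\end{proof}

According to \eqref{eq:kW}, the speed of convergence is governed by $W$ alone. This leads to Theorem 4.2 of \cite{GKT}, whose special case $n=2d$ goes back to \cite{HS22}.

\begin{theorem}\label{thm:window}
Fix $k\in\NN$ and $c\in\RR$, and assume that $n=2d+c\sqrt d+o(\sqrt d)$. Then
$$
\lim_{d\to\infty}\sqrt d\,\bigg(1-\frac{\bE f_k(C_{n,d})}{\binom nk}\bigg)=\frac{k\,e^{-c^2/4}}{2\sqrt\pi\,\Phi(-c/\sqrt2)}.
$$
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:r}
r_i-1=-\frac{(n-2d-1)+i}{n-1-i}.
\end{equation}
Fix $x\ge0$. Uniformly in $1\le i\le x\sqrt d$, the right-hand side is $-(c\sqrt d+i)/(2d)+o(d^{-1/2})$. Since this is $O(d^{-1/2})$, the same expansion holds for $\log r_i$. Summing over $i$, we get
\begin{equation}\label{eq:pointwise}
w_{\lfloor x\sqrt d\rfloor}\to g(x):=e^{-cx/2-x^2/4}.
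\end{equation}
For a majorant, put $a:=|c|+1$. If $d$ is large, then $|n-2d-1|\le a\sqrt d$ and $d/2\le n-1-i\le3d$ for all $1\le i<d$. So \eqref{eq:r} gives $\log r_i\le r_i-1\le2a/\sqrt d-i/(3d)$, whence
\begin{equation}\label{eq:majorant}
w_{\lfloor x\sqrt d\rfloor}\le\exp\big\{2ax-\tfrac16\max(x-1,0)^2\big\}\qquad\text{for all }x\ge0.
\end{equation}
By dominated convergence and the substitution $t=(x+c)/\sqrt2$,
\begin{equation}\label{eq:I}
\frac W{\sqrt d}=\int_0^\infty w_{\lfloor x\sqrt d\rfloor}\dint x\to I:=\int_0^\infty g(x)\dint x=2\sqrt\pi\,e^{c^2/4}\,\Phi\Big(-\frac c{\sqrt2}\Big).
\end{equation}
Now \eqref{eq:kW} shows that $\sqrt d\,(1-q_k)\to k/I$, as claimed.
\end{proof}

This completes the proofs of \eqref{eq:main1} and \eqref{eq:main2}. For the further applications we use that, for $n>d$,
\begin{equation}\label{eq:mono}
r_i=2-\frac{2(n-d-1)}{n-1-i}\qquad\text{is non-increasing in }i.
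\end{equation}

\begin{remark}\label{rem:other}
(i) If $d/n\to\delta\in[0,1]$ and $n>d$, then $w_j\to(2\delta)^j$ for each $j$. For $\delta>1/2$ we again have $W\to\infty$ and hence $q_k\to1$. For $\delta<1/2$, the bound $w_j\le r_1^j$ and $r_1\to2\delta<1$ allow us to take termwise limits in Lemma \ref{lem:key}, so $q_k\to(2\delta)^k$. This recovers the theorem of \cite{HS22} quoted in the introduction.

(ii) Suppose that $n\sim2d$ and $(n-2d)/\sqrt d\to+\infty$, which is the range where \cite{GKT} uses moderate deviations. Here we even obtain the rate $1-q_k\sim k(n-2d)/n$. Indeed, with $m:=\lfloor\sqrt d\rfloor$ and $d$ large, \eqref{eq:mono} gives
$$
\frac{1-r_m^m}{1-r_m}\le W\le\frac1{1-r_1}.
$$
By \eqref{eq:r}, both denominators are asymptotic to $(n-2d)/n$, and $r_m^m\le e^{-m(1-r_m)}\to0$. It remains to apply \eqref{eq:kW}.
\end{remark}

\subsection{Increasing face-dimension $k$}

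Next we let $k=k(d)$ grow in proportion to $d$. For $\delta<1$, the following threshold was found in \cite{HS22} and reproved by precise large deviation estimates in \cite[Theorem 4.4]{GKT}.

\begin{theorem}\label{thm:linear}
Assume that $d/n\to\delta\in(0,1]$ and $k/d\to\varrho\in(0,1)$. Then
$$
\lim_{d\to\infty}\frac{\bE f_k(C_{n,d})}{\binom nk}=
\begin{cases}
1&:\varrho<2-1/\delta,\\
0&:\varrho>2-1/\delta.
\end{cases}
$$
In particular, the limit is $0$ whenever $\delta\le1/2$.
\end{theorem}

\begin{proof}
We may assume $n>d$, because $n=d$ can occur infinitely often only if $\delta=1$, and then $q_k=1$ for those $d$. For every fixed integer $i$,
$$
r_{k+i}\to\lambda:=\frac{2\delta(1-\varrho)}{1-\delta\varrho}.
$$
The two cases of the theorem correspond to $\lambda>1$ and $\lambda<1$, respectively. Fix $m\in\NN$ and let $d$ be so large that $m<k<d-m$. By \eqref{eq:mono},
$$
w_j\le r_{k+m}^{-m}\,w_{j+m}\quad\text{for }0\le j<k,\qquad\quad w_j\le r_{k-m}^{m}\,w_{j-m}\quad\text{for }k\le j<d.
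$$
Summing over $j$ and dividing by $W$, we obtain
$$
1-q_k\le r_{k+m}^{-m}\to\lambda^{-m}\qquad\text{and}\qquad q_k\le r_{k-m}^m\to\lambda^m.
$$
Now let $m\to\infty$ in the first bound if $\lambda>1$, and in the second if $\lambda<1$.
\end{proof}

\begin{remark}
The two remaining assertions of \cite[Theorem 4.4]{GKT} already have a short proof there, which we recall. By \eqref{eq:CE},
$$
q_k=\frac{\bP[\Bin(n-k-1,1/2)\le d-k-1]}{\bP[\Bin(n-1,1/2)\le d-1]}.
$$
After standardization, the two upper limits are $(2d-n-k-1)/\sqrt{n-k-1}$ and $(2d-n-1)/\sqrt{n-1}$. Let $n=d/\delta+c\sqrt d+o(\sqrt d)$ and $k=(2-1/\delta)d+b\sqrt d+o(\sqrt d)$. The central limit theorem gives $q_k\to\Phi\big(-(c+b)/\sqrt{2/\delta-2}\,\big)$ if $1/2<\delta<1$, and $q_k\to\Phi(-(c+b)/\sqrt2)/\Phi(-c/\sqrt2)$ if $\delta=1/2$ and $b\ge0$.
\end{remark}

\section{Limit theorems for the expected statistical dimension}\label{sec:stat}

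The following identity, for which we know no reference, reduces the expected statistical dimension to the face numbers.

\begin{lemma}\label{lem:stat}
For all $n\ge d$,
$$
\bE\Delta(S_{n,d})=\frac12\sum_{k=0}^{d-1}\frac{\bE f_k(C_{n,d})}{\binom nk}.
$$
\end{lemma}

\begin{proof}
Put $A(m,\ell):=\sum_{r=0}^{\ell-1}(\ell-r)\binom mr$, so that $\bE\Delta(S_{n,d})=A(n,d)/C(n,d)$ by \eqref{eq:HS}. For $m\ge\ell\ge1$, Pascal's rule gives
$$
A(m,\ell)=\sum_{r=0}^{\ell-1}\big(2(\ell-1-r)+1\big)\binom{m-1}r=2A(m-1,\ell-1)+\tfrac12C(m,\ell).
$$
Since $A(n-d,0)=0$, iteration yields $A(n,d)=\frac12\sum_{k=0}^{d-1}2^kC(n-k,d-k)$. Now use \eqref{eq:CE}.
\end{proof}

As a consequence we obtain Theorem 6.3 of \cite{GKT}.

\begin{theorem}\label{thm:stat}
Assume that $d/n\to\delta\in(0,1]$. Then
$$
\frac{\bE\Delta(S_{n,d})}d\to1-\frac1{2\delta}\quad\text{if }\delta\ge\frac12,\qquad\quad
\bE\Delta(S_{n,d})\to\frac1{2(1-2\delta)}\quad\text{if }\delta<\frac12.
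$$
If $n=2d+c\sqrt d+o(\sqrt d)$ with $c\in\RR$, then
$$
\bE\Delta(S_{n,d})\sim\sqrt d\,\bigg(\frac{e^{-c^2/4}}{2\sqrt\pi\,\Phi(-c/\sqrt2)}-\frac c2\bigg).
$$
\end{theorem}

\begin{proof}
For $\delta\ge1/2$, Lemma \ref{lem:stat}, Theorem \ref{thm:linear} and bounded convergence give
$$
\frac{\bE\Delta(S_{n,d})}d=\frac12\int_0^1q_{\lfloor\varrho d\rfloor}\dint\varrho\to\frac12\Big(2-\frac1\delta\Big).
$$
In the other two cases, $n>d$ for large $d$, and Lemmas \ref{lem:key} and \ref{lem:stat} show that
$$
\bE\Delta(S_{n,d})=\frac1{2W}\sum_{j\ge0}(j+1)w_j.
$$
For $\delta<1/2$ we take termwise limits as in Remark \ref{rem:other}(i). The sum tends to $(1-2\delta)^{-2}$ and $W$ tends to $(1-2\delta)^{-1}$, which proves the second claim.

In the critical window, \eqref{eq:pointwise}, \eqref{eq:majorant} and dominated convergence give
$$
\frac1d\sum_{j\ge0}(j+1)w_j=\int_0^\infty\frac{\lfloor x\sqrt d\rfloor+1}{\sqrt d}\,w_{\lfloor x\sqrt d\rfloor}\dint x\to\int_0^\infty xg(x)\dint x=2-cI,
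$$
where the last step uses $(x+c)g(x)=-2g'(x)$. Together with \eqref{eq:I}, this shows that $\bE\Delta(S_{n,d})/\sqrt d$ tends to the positive number $1/I-c/2$.
\end{proof}

\end{document}
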